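\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\ball}[2]{B_{#2}(#1)}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title{Disks in Curves of Bounded Convex Curvature: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Jordan curve has bounded convex curvature if each of its points lies on the
boundary of an open unit disk which, near that point, stays inside the curve.
Aamand, Abrahamsen, and Thorup proved that such a curve encloses a whole open
unit disk. We give a short, elementary proof of their theorem. As a by-product,
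we show that these curves are rectifiable, which they posed as an open problem.
\end{abstract}

\section{Introduction}

Let $\gamma$ be a Jordan curve in the plane, with interior $\Int\gamma$ and
exterior $\Ext\gamma$, and write $\ball{x}{r}$ for the open disk of radius $r$
around $x$. Following Aamand, Abrahamsen, and Thorup~\cite{AAT}, we call
$\gamma$ a curve of \emph{bounded convex curvature} if to each $x\in\gamma$ one
can assign an open unit disk $U_x$ and a number $\ee_x>0$ with
\begin{equation}\label{bcc}
x\in\partial U_x\quad\text{and}\quad \ball{x}{\ee_x}\cap U_x\subset\Int\gamma .
\end{equation}
The curve is not assumed to have tangents or finite length, and $U_x$ and
$\ee_x$ may depend on $x$ in any way. The purpose of this note is to give a
simpler proof of the main result of~\cite{AAT}.

\begin{theorem}\label{main}
If $\gamma$ has bounded convex curvature, then $\Int\gamma$ contains an open
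unit disk.
\end{theorem}

The idea is to look at the arcs of $\gamma$ whose two endpoints touch a common
disk in $\Int\gamma$. On such an arc, the point $z$ farthest from the center of
the disk is at distance at least $1$ from that center. If there is no unit disk
in $\Int\gamma$, then $z$ is well away from both endpoints, and a disk grown at
$z$ cuts off an arc that is smaller by a fixed amount. This is impossible if the
first arc was chosen nearly as small as possible. The only substantial outside
result we use for Theorem~\ref{main} is the Jordan curve theorem.

\subsection{Related work}

For $C^2$ curves with curvature at most $1$ in absolute value,
Theorem~\ref{main} is due to Pestov and Ionin~\cite{PI}. Howard and
Treibergs~\cite{HT} and Ahn et al.~\cite{ACMV} extended it to wider classes of
differentiable curves. Abrahamsen and Thorup~\cite{AT} explain how the general
statement is used in computing toolpaths for milling machines.

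Petrunin and Zamora Barrera~\cite{PZ} gave a short version of the proof of
Pestov and Ionin for smooth curves. They repeatedly grow a disk at the midpoint
of an arc, obtain nested arcs whose lengths tend to zero, and reach a
contradiction at the limit point. Finite length is not the only obstacle to
using that argument for Theorem~\ref{main}. When the limit point is an endpoint
of the arcs, the last step relies on there being only one maximal inscribed disk
touching the curve at that point, and this fails at a concave corner.

We know of two proofs that cover all curves of bounded convex curvature.
Leonardi, Neumayer, and Saracco~\cite[Theorem~1.6]{LNS} work with a curvature
bound in the viscosity sense, which follows from~\eqref{bcc}. Their proof
adapts the analysis of cut points and focal points in~\cite{HT} to nonsmooth
domains. The proof closest to ours is that of Aamand, Abrahamsen, and
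Thorup~\cite{AAT}. They develop a local theory of left and right for Jordan
curves, show by translating a unit disk that certain arcs fit in no unit disk,
and deduce a lower bound on the radii of inscribed disks that touch the curve
twice. They then construct an infinite sequence of nested regions, which yields
too many disjoint disks of a fixed radius.

Our Lemma~\ref{far} takes the place of their translation
argument~\cite[Lemma~5]{AAT}. It considers only disks concentric with the
inscribed one, so a farthest point is all it needs. We also measure progress in
an arbitrary parameterization instead of by length or area, and we cut along
straight chords. As a result, the proof needs no cut locus, no notion of left
and right, no lower bound on radii, and no infinite construction.

Several ingredients are borrowed. Growing a disk to pass from an arc to a subarc
goes back to~\cite{PI}. Lemma~\ref{grow}, and the idea of growing the new disk
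at a point far from the old one, appear within the main proof of~\cite{AAT}.
Comparing a curve with an enclosing circle is a classical device; see, e.g.,
Osserman~\cite{O}. Lemma~\ref{cross} is a standard fact of plane topology, and
the affine function at the end of our proof is the usual means of showing that
Delaunay edges do not cross.

\section{Proving Theorem~\ref{main}}

Let $\gamma$ be a curve of bounded convex curvature. By an \emph{arc} we mean a
closed interval of $\gamma$ with two distinct endpoints. A \emph{chord} $ab$ is
an open line segment in $\Int\gamma$ whose endpoints $a\neq b$ lie on $\gamma$.
An open disk $D$ \emph{spans} an arc if $D\subset\Int\gamma$ and both endpoints
of the arc lie on $\partial D$. In that case the endpoints are joined by a
chord.

We need one topological fact, namely that chords whose endpoints alternate along
$\gamma$ must cross. Its short proof is in Appendix~\ref{app}.

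\begin{lemma}\label{cross}
Let $ab$ and $zw$ be disjoint chords, and let $I$ be an arc with endpoints $a$
and $b$. If $z\in I\setminus\{a,b\}$, then $w\in I$.
\end{lemma}

The next lemma provides spanned arcs.

\begin{lemma}\label{grow}
If $z\in\gamma$ and $U_z\not\subset\Int\gamma$, then there is an open disk in
$\Int\gamma$ whose boundary contains $z$ and a second point $w$ of $\gamma$.
\end{lemma}

\begin{proof}
For $0<t\leq 1$, let $D_t\subset U_z$ be the open disk of radius $t$ with
$z\in\partial D_t$, and put $F=\gamma\setminus\ball{z}{\ee_z}$. By~\eqref{bcc},
the disk $D_t$ meets $\Int\gamma$, and it can meet $\gamma$ only in $F$. Hence
$D_t\subset\Int\gamma$ unless $D_t$ meets $F$. In particular, $D_1=U_z$ meets
$F$. Since $F$ is compact and $z\notin F$, there is a smallest $t>0$ such that
$\overline{D_t}$ contains a point $w\in F$. Then $D_t=\bigcup_{s<t}D_s$ misses
$F$, so $D_t\subset\Int\gamma$ and $w\in\partial D_t$.
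\end{proof}

We now come to the key step, which is that a spanned arc reaches far out.

\begin{lemma}\label{far}
If a disk with center $c$ spans an arc $I$, then $\|z-c\|\geq 1$ for some
$z\in I$.
\end{lemma}

\begin{proof}
Let $z$ be a point of $I$ farthest from $c$. The endpoints $a$ and $b$ of $I$
are among its points nearest to $c$, so we can take $z\neq a,b$. The closed disk
$K$ with center $c$ and $z\in\partial K$ contains $I$, and hence also the chord
$ab$. Choose $\ee\in(0,\ee_z]$ so small that $\ball{z}{\ee}$ misses $ab$, and
put $L=\ball{z}{\ee}\cap U_z$. Thus $L\subset\Int\gamma\setminus ab$.

Suppose that $K$ has radius less than $1$. The unit circle $\partial U_z$ then
either crosses $\partial K$ at $z$ or meets $K$ in $z$ alone. Either way it has
points outside $K$ arbitrarily close to $z$, so there is a point
$x\in L\setminus K$. Extend the segment from $z$ to $x$ beyond $x$ until it
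first hits $\gamma$, at a point $w$. As $L$ is convex, the open segment $zx$
lies in $L$. As $K$ is convex and contains $z$ but not $x$, the closed segment
from $x$ to $w$ lies outside $K$. Therefore $zw$ is a chord disjoint from $ab$,
and $w\notin I$. This contradicts Lemma~\ref{cross}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Int\gamma$ contains no open unit disk. The distance to $\gamma$
attains a maximum $R$ on the compact set $\gamma\cup\Int\gamma$. Then $R<1$, and
every disk in $\Int\gamma$ has radius at most $R$.

Fix a homeomorphism from a circle onto $\gamma$, and define the \emph{size} of
an arc to be the length of its preimage. By uniform continuity, there is a
$\delta>0$ such that every arc whose endpoints are at least $1-R$ apart has size
at least $\delta$. Spanned arcs exist by Lemma~\ref{grow}. Let $m$ be the
infimum of their sizes, and choose an arc $I$ of size less than $m+\delta$, with
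endpoints $a$ and $b$, that is spanned by a disk $\ball{c}{r}$.

Lemma~\ref{far} gives a point $z\in I$ with $\|z-c\|\geq 1$. Its distance to
each of $a$ and $b$ is at least $1-r\geq 1-R$. So $z$ divides $I$ into two arcs
of size at least $\delta$, and consequently both have size less than $m$.

By Lemma~\ref{grow}, some disk $\ball{c'}{r'}\subset\Int\gamma$ has $z$ and
another point $w\in\gamma$ on its boundary. Consider the affine function
\[
f(x)=\bigl(\|x-c\|^2-r^2\bigr)-\bigl(\|x-c'\|^2-r'^{\,2}\bigr).
\]
Both parentheses are nonnegative on $\gamma$. The first vanishes at $a$ and $b$
and is positive at $z$, while the second vanishes at $z$ and $w$. Hence
$f\leq 0$ on the chord $ab$ and $f>0$ on the chord $zw$. The chords are thus
disjoint, and $w\in I$ by Lemma~\ref{cross}. But now the subarc of $I$ between
$z$ and $w$ is spanned by $\ball{c'}{r'}$ and has size less than $m$, a
contradiction.
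\end{proof}

\section{Application to Rectifiability}

Lemmas~\ref{grow} and~\ref{far} also answer the question
in~\cite[Section~4.1]{AAT}. The first step below recovers~\cite[Lemma~7]{AAT},
and the rest is a standard covering by Lipschitz graphs; compare~\cite{BCLM}.

\begin{corollary}
Every curve $\gamma$ of bounded convex curvature has finite length.
\end{corollary}

\begin{proof}
A homeomorphism from a circle onto $\gamma$ is uniformly continuous in both
directions. So there is an $\eta\in(0,1/2)$ such that any two distinct points of
$\gamma$ at most $2\eta$ apart are the endpoints of an arc of diameter at most
$1/2$. A disk in $\Int\gamma$ of radius at most $\eta$ that touched $\gamma$
twice would span such an arc, and the arc would stay within distance
$\eta+1/2<1$ of its center. Lemma~\ref{far} rules this out.

For each $z\in\gamma$ we may therefore shrink either $U_z$ or the disk from
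Lemma~\ref{grow} to a disk $\ball{z-\eta u_z}{\eta}\subset\Int\gamma$, where
$u_z$ is a unit vector. No point $y\in\gamma$ lies in this disk, which means
that
\[
\langle z-y,u_z\rangle\leq\frac{\|z-y\|^2}{2\eta}.
\]
Partition $\gamma$ into finitely many sets $E$ of diameter at most $\eta/2$, on
each of which $u_z$ stays within distance $1/4$ of a fixed unit vector $u$. For
$y,z\in E$ we get $\langle z-y,u\rangle\leq\|z-y\|/2$, and by symmetry
$|\langle z-y,u\rangle|\leq\|z-y\|/2$. The orthogonal projection of $E$ to the
line $u^\perp$ thus has a Lipschitz inverse, so $E$ has finite one-dimensional
Hausdorff measure. The same then holds for $\gamma$. Finally, the length of a
simple arc equals its one-dimensional Hausdorff measure~\cite[Lemma~3.2]{F}.
\end{proof}

\section{Open problems}

The second question in~\cite{AAT} concerns topological spheres in higher
dimensions that satisfy~\eqref{bcc} with balls in place of disks. Such a sphere
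need not enclose a unit ball. Must it enclose a ball of radius $\sqrt{3/2}-1$,
as $C^2$ spheres with principal curvatures in $[-1,1]$ do by work of Lagunov and
Fet (see~\cite[Section~4.2]{AAT})? Our method does not address this, since
Lemma~\ref{cross} is particular to the plane.

\appendix

\section{Appendix}\label{app}

Here we prove Lemma~\ref{cross}. Write $\wind(\alpha,x)$ for the winding number
of a closed curve $\alpha$ around a point $x\notin\alpha$. It is locally
constant in $x$ and zero far away, so it vanishes on every unbounded connected
set that misses $\alpha$. We use the Jordan curve theorem in the following
classical form~\cite[Appendix to Chapter~IX]{D}.

\begin{theorem}[Jordan curve theorem]\label{jct}
The complement of a Jordan curve $\gamma$ has exactly two components, a bounded
one $\Int\gamma$ and an unbounded one $\Ext\gamma$. Both have boundary $\gamma$,
and $\wind(\gamma,x)=\pm1$ for all $x\in\Int\gamma$.
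\end{theorem}

\begin{proof}[Proof of Lemma~\ref{cross}]
Suppose that $w\notin I$, and pick a point $x$ on the chord $zw$. Let $J$ be the
other arc with endpoints $a$ and $b$. Traverse $I$ and $J$ in the direction of
$\gamma$ and close each of them along the chord $ab$, obtaining closed curves
$\alpha$ and $\beta$, respectively. They run through $ab$ in opposite
directions, so
\[
\wind(\gamma,x)=\wind(\alpha,x)+\wind(\beta,x).
\]
The set $zw\cup\{w\}\cup\Ext\gamma$ is connected and unbounded, and it misses
$\alpha$. Hence $\wind(\alpha,x)=0$. Since $z\notin J$, the set
$zw\cup\{z\}\cup\Ext\gamma$ shows in the same way that $\wind(\beta,x)=0$. Thus
$\wind(\gamma,x)=0$ although $x\in\Int\gamma$, contradicting Theorem~\ref{jct}.
\end{proof}

\end{document}
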